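\documentclass{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}
\def\Aff{{\mathbb A}}
\def\Ga{{\mathbb G}_a}
\def\Fpb{\overline{\mathbb F}_p}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\fU{{\mathfrak U}}
\def\tG{\tilde{G}}
\def\tor{{\rm tor}}
\def\isom{\cong}
\def\vect#1{\boldsymbol{#1}}
\def\markdef{\bf }

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
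\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{frontmatter}

\title{The absolute iterative differential Galois groups of function fields and affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterative differential modules over a differentially simple ring with algebraically closed constants are the representations of a single affine group scheme. We determine this group scheme for function fields and affine curves over any algebraically closed field $C$ of characteristic $p$. For a function field in one variable it is the free proalgebraic group on $|C|$ generators, where the generators take values in an algebraically closed field of transcendence degree $|C|^{\aleph_0}$ over $C$. This is the counterpart in positive characteristic of Matzat's conjecture. For an affine curve it is a free product of prounipotent groups and of an explicit extension of the \'etale fundamental group by a protorus. In particular, it is determined by the \'etale fundamental group. As an application we solve the inverse problem with prescribed singularities over $\Fpb$, where the differential Abhyankar conjecture is known to fail.
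\end{abstract}

\end{frontmatter}

\section{Introduction}

In positive characteristic, linear differential equations are replaced by iterative differential modules (ID-modules), which geometers know as stratified bundles. Their Picard-Vessiot theory was set up over fields by Matzat and van der Put \cite{MP}, and over ID-simple rings by Maurischat \cite{Ma}. If the field of constants $C$ of the base ring $S$ is algebraically closed, the Galois groups of all ID-modules fit together to an affine group scheme $\Pi(S)$, the absolute ID-Galois group. The inverse problem and all embedding problems over $S$ are questions about this one group. In this article we determine it in the two basic cases: for a function field $F$ in one variable over $C$, and for the coordinate ring of a smooth affine curve $X$.

In characteristic zero, Matzat conjectured that the absolute differential Galois group of $F$ is a free proalgebraic group. Wibmer \cite{Wi} gave this a precise meaning. The conjecture was proved for $C(t)$ with $C$ of infinite transcendence degree by Bachmayr, Harbater, Hartmann and Wibmer \cite{BHHW}, and in general by Feng and Wibmer \cite{FW}. In characteristic $p$, the group of components of $\Pi(F)$ is free profinite by Harbater \cite{Ha95} and Pop \cite{Pop}. Every reduced linear algebraic group is a quotient of $\Pi(F)$ \cite{MP,MP2}, and Ernst \cite{Er} solved the embedding problems of finite type with reduced kernel. These results do not determine $\Pi(F)$, which has uncountably many algebraic quotients even if $C$ is countable. Moreover, Matzat's conjecture is false in characteristic $p$ if taken literally, because finitely many elements of $\Ga(C)$ only generate a finite group.

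Our first main result (Thm.~\ref{thm:free}) is that $\Pi(F)$ is nevertheless free, if the generators may have coordinates in a larger field. Let $\Omega$ be algebraically closed of transcendence degree $\lambda=|C|^{\aleph_0}$ over $C$. Then
\begin{quote}
\emph{$\Pi(F)$ is the free proalgebraic group on $|C|$ generators with values in $\Omega$.}
\end{quote}
So the ID-modules over $F$ are tensor equivalent to the finite dimensional $C$-vector spaces $V$ with a family $(g_i)_{i\in C}$ in $\GL(V\otimes_C\Omega)$, almost all $g_i$ being the identity.

For an affine curve, $\Pi(X):=\Pi(C[X])$ is the stratified fundamental group. Such groups are known for abelian varieties \cite{dS} and for simply connected projective varieties \cite{EM}, but for few others; see the discussion in \cite[Sect.~1]{vdP}. Our second main result (Thm.~\ref{thm:curve}) is a decomposition as a free product
$$\Pi(X)\isom \bigl(T\rtimes \pi_1(X)\bigr)*\fU^{*\lambda}.$$
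Here $\pi_1(X)$ is the \'etale fundamental group, which we regard as given, $\fU$ is a prounipotent group depending only on $C$, and $T$ is a protorus whose characters we compute. The shape of this result recalls Ramis' description of differential Galois groups over the complex numbers by monodromy, exponential tori and Stokes matrices (cf.~\cite[Ch.~8 and 11]{PS}). It implies that $\Pi(X)$ is determined by $\pi_1(X)$ (Cor.~\ref{cor:pi1}).

The differential Abhyankar conjecture of \cite{MP} predicts that a group $G$ is a quotient of $\Pi(X)$ as soon as $G/p(G)$ is, where $p(G)$ is generated by the elements of $p$-power order. It holds for finite groups \cite{Ra,Ha94} and for connected groups \cite{MP,Ro}. Over $\Fpb$, however, there are counterexamples on the affine line (\cite[Thm.~9.1]{Ro}, \cite[Sect.~2.3]{vdP}), and van der Put asked which non-connected groups occur on the line. Our third main result (Thm.~\ref{thm:abhyankar}) answers this over $\Fpb$, for all affine curves. For the line, \emph{$G$ occurs if and only if $G/G^\circ$ is generated by elements of $p$-power order and acts on no non-zero subrepresentation of $X^*(G^\circ)\otimes\QQ$ through a $p$-group.}

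\smallskip

Section 2 fixes the notation. Section 3 is pure group theory. There we characterise the free group and the free product above by embedding problems. In Section 4 we show that embedding problems for $\Pi(S)$ have weak solutions, without new singularities. Section 5 contains the main construction, which produces $\lambda$ independent solutions at once. The structure theorems are deduced in Section 6, and Section 7 treats the inverse problem over $\Fpb$.

\section{Basic notation}\label{sec:notation}

We fix an algebraically closed field $C$ of characteristic $p>0$ and put
$$\kappa:=|C|,\qquad \lambda:=\kappa^{\aleph_0}.$$
Further, $X$ is a smooth connected affine curve over $C$ with function field $F$, and $S\subseteq F$ is a localisation of $C[X]$. We write $S_n:=S^{p^n}$.

\medskip

A {\markdef smooth group} is a smooth affine group scheme of finite type over $C$. A {\markdef perfect group} is an affine group scheme over $C$ with perfect coordinate ring. It is called {\markdef algebraic} if it is the perfection of a smooth group, and the latter is then called a {\markdef model}. Subgroups are always closed and reduced, and epimorphisms are faithfully flat homomorphisms. Perfect groups are stable under subgroups, kernels, quotients and projective limits, and each is the limit of its algebraic quotients. An algebraic group and its model have the same subgroups, and they receive the same homomorphisms from perfect groups. We therefore pass freely between them. An epimorphism $\tG\to G$ of algebraic groups has a model with smooth kernel: divide a model of $\tG$ by the subgroup corresponding to the kernel.

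A normal subgroup $K$ of a perfect group $\Pi$ is {\markdef coalgebraic} if $\Pi/K$ is algebraic. It is {\markdef large} if it is an intersection of fewer than $\lambda$ coalgebraic subgroups. In that case $\dim_C C[\Pi/K]<\lambda$, as $\lambda$ is uncountable.

For algebraic $G$, let $G^u$ be the subgroup generated by the connected unipotent subgroups. The radical of $G^u$ is unipotent, and $G^\circ/G^u$ is a torus. We call $G$ {\markdef unipotently generated} if $G=G^u$; equivalently, $G$ is connected with unipotent radical. For a perfect group $\Pi=\varprojlim G$ we put
$$\Pi^u:=\varprojlim G^u,\quad \Pi^\tor:=\Pi/\Pi^u,\quad \pi_0(\Pi):=\Pi/\Pi^\circ,\quad \Xi(\Pi):=X^*(\Pi^\circ)\otimes\QQ,$$
where $X^*$ denotes the character group. The profinite group $\pi_0(\Pi)$ acts on $\Xi(\Pi)$ with open stabilisers. Hence $\Xi(\Pi)$ is a direct sum of finite dimensional irreducible $\QQ$-representations $V$, and we denote the multiplicity of $V$ by $m_\Pi(V)$. The diagonalisable group with character group $\Xi$ is written $\Diag(\Xi)$.

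\medskip

Let $t\in F$ be a separating element and $\theta=\sum_i\theta^{(i)}T^i$ the iterative derivation on $F$ with $\theta(t)=t+T$. An {\markdef ID-module} over $S$ is a sequence of finitely generated $S_n$-modules $M_n$ $(n\ge0)$ with isomorphisms $S_n\otimes_{S_{n+1}}M_{n+1}\isom M_n$. Equivalently, it is a finitely generated $S$-module $M=M_0$ with an action of all differential operators of $S$ (\cite[Thm.~1.3]{Gi}, \cite[Prop.~5.1]{MP}). For $i<p^n$, the operator $\theta^{(i)}$ acts on $F\otimes_SM=F\otimes_{S_n}M_n$ through the first factor. If $dt$ generates the differentials of $S$, then $(S,\theta)$ is ID-simple and these are the ID-modules of \cite{Ma}.

ID-modules are projective over $S$ and form a Tannakian category over $C$. As $C$ is algebraically closed, there is a fibre functor $\omega$ over $C$, unique up to isomorphism (Deligne; see \cite[Sect.~6]{Co}). Its group is the {\markdef absolute ID-Galois group} $\Pi(S)$. It is perfect, because the Frobenius twist is the shift of sequences and hence an equivalence. Its group of components is the \'etale fundamental group $\pi_1(S)$ (cf.~\cite{dS} for both facts). If $S'/S$ is connected and finite \'etale, the ID-modules over $S'$ are the $S'$-modules in the category of ID-modules over $S$. So $\Pi(S')$ is the preimage of $\pi_1(S')$ in $\Pi(S)$. There are at most $|S|^{\aleph_0}=\lambda$ isomorphism classes of ID-modules, so $\Pi(S)$ has at most $\lambda$ coalgebraic subgroups.

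For a smooth group $G$, an {\markdef ID-torsor} $P$ is a sequence of right $G$-torsors $P_n=\Spec R_n$ over $S_n$ with isomorphisms of torsors $S_n\otimes_{S_{n+1}}R_{n+1}\isom R_n$. We view all $R_n$ as subrings of $R:=R_0$. By Tannaka duality, homomorphisms $\varphi:\Pi(S)\to G$ correspond to ID-torsors together with a $C$-point of $\omega(P)$. In particular, $\varphi$ lifts along an epimorphism $\tG\to G$ if $P$ does.

\begin{lem}\label{lem:criterion}
The homomorphism $\varphi$ is an epimorphism if and only if $R$ is a domain and $\Quot(R)$ has constants $C$. In this case, for every finitely generated $C$-domain $D$ with trivial iterative derivation, the constants of $\Quot(R\otimes_CD)$ are $\Quot(D)$.
\end{lem}

\begin{proof}
The functor $\omega$ sends $R$ to $C[G]$, on which $\Pi(S)$ acts by left translations via $\varphi$. Let $\varphi$ be an epimorphism. Then $R$ has constants $C$ and has no non-trivial ideal stable under differential operators. So $R_F:=F\otimes_SR$ is ID-simple. For a constant $c\in R_F$, the non-zero ideal $\{s\in S\mid sc\in R\}$ is stable under differential operators, hence equal to $S$. Thus $R_F$ has constants $C$. By \cite[Prop.~2.3 and 3.3]{Ma}, the ring $R_F\otimes_C\Quot(D)$ is ID-simple with constants $\Quot(D)$. Finally, an ID-simple ring is a domain with the same constants as its field of fractions \cite[Prop.~3.1]{Ma}.

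Now let $R$ be a domain and let the image of $\varphi$ be a proper subgroup. By Chevalley's theorem it acts by the same character on two linearly independent functions in $C[G]$. These give two $C$-linearly independent embeddings of one ID-module of rank one into $R$. Their ratio is a constant of $\Quot(R)$ which is not in $C$.
\end{proof}

\section{Projective and saturated groups}\label{sec:groups}

Throughout the section, $\Pi$ denotes a perfect group. Free profinite groups are characterised by embedding problems (Iwasawa, Chatzidakis, Melnikov), and Wibmer \cite{Wi} did the same for free proalgebraic groups in characteristic zero by means of saturated groups. We need a variant which is relative to $\Pi^\tor$.

\begin{defn}
\begin{enumerate}
\item[(i)] $\Pi$ is {\markdef projective} if for each epimorphism $\tG\to G$ of algebraic groups, every homomorphism $\Pi\to G$ lifts to $\tG$.
\item[(ii)] An epimorphism $\tG\to G$ of algebraic groups with kernel $N$ is {\markdef flexible} for $\Pi$ if for every homomorphism $\varphi:\Pi\to G$ and every large $K\subseteq\Ker(\varphi)$ there is a lift $\psi:\Pi\to\tG$ with $\psi(K)=N$.
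\item[(iii)] $\Pi$ is {\markdef u-saturated} if it is projective, has at most $\lambda$ coalgebraic subgroups, and all epimorphisms with unipotently generated kernel are flexible for $\Pi$.
\end{enumerate}
\end{defn}

Every smooth group has a finite subgroup meeting all components \cite[Lemme 5.11]{BS}. Applying this to the normaliser of a maximal torus, we see that the finite subgroup can be chosen to normalise a given maximal torus.

\begin{lem}\label{lem:toric}
If $\Pi$ is projective, then so are $\pi_0(\Pi)$ and $\Pi^\tor$, and
$$\Pi^\tor\isom\Diag(\Xi(\Pi))\rtimes\pi_0(\Pi).$$
\end{lem}

\begin{proof}
Put $\Gamma=\pi_0(\Pi)$ and $Q=\Pi^\tor$. It suffices to lift epimorphisms. Let $G$ be an algebraic quotient of $Q$, and $\tG\to G$ an epimorphism. Choose a maximal torus $\tilde T\subseteq\tG$ and a finite subgroup $\tilde H$ as above. Then $\tilde T\tilde H$ maps onto $G$, and a lift $\Pi\to\tilde T\tilde H$ factors through $Q$. If $G$ is finite, then $\tilde H$ maps onto $G$, and a lift $\Pi\to\tilde H$ factors through $\Gamma$. So $Q$ and $\Gamma$ are projective.

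By Zorn's lemma there is a normal subgroup $L\subseteq Q^\circ$ of $Q$ with a section $\Gamma\to Q/L$ that does not lift to the quotient by any smaller normal subgroup. For coalgebraic $L_0$ we have $Q/(L\cap L_0)=Q/L_0\times_{Q/LL_0}Q/L$. The section lifts to this group, since $\Gamma$ is projective. Hence $L=1$ and $Q=Q^\circ\rtimes\Gamma$.

The group $Q^\circ$ is diagonalisable with torsion free character group $X^*(\Pi^\circ)$. Any character comes from the torus in an algebraic quotient $T_0\rtimes H$ of $\Pi$ with $H$ finite. Lifting along the endomorphism $(x,h)\mapsto(x^n,h)$ of $T_0\rtimes H$ shows that it is divisible by $n$. So $X^*(\Pi^\circ)=\Xi(\Pi)$.
\end{proof}

\begin{thm}\label{thm:unique}
Let $\Pi$ and $\Pi'$ be u-saturated. Then every isomorphism $\Pi^\tor\to\Pi'^\tor$ lifts to an isomorphism $\Pi\to\Pi'$. In particular, $\Pi\isom\Pi'$ if there is an isomorphism $\pi_0(\Pi)\to\pi_0(\Pi')$ which identifies $m_\Pi$ with $m_{\Pi'}$.
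\end{thm}

\begin{proof}
List the coalgebraic subgroups of both groups in one sequence of length $\lambda$. We construct descending normal subgroups $K_\alpha\subseteq\Pi$ and $K'_\alpha\subseteq\Pi'$ $(\alpha\le\lambda)$ with compatible isomorphisms $\Pi/K_\alpha\isom\Pi'/K'_\alpha$. We start with $\Pi^u$ and $\Pi'^u$ and take intersections at limit ordinals. From $\alpha$ to $\alpha+1$ we intersect with one coalgebraic subgroup on each side, one of them being the $\alpha$-th member of the list. Then $K_\lambda$ and $K'_\lambda$ are trivial, as required.

It remains to carry out the step from $\alpha$ to $\alpha+1$. By symmetry, let the $\alpha$-th member be $L\subseteq\Pi$. Write $K=K_\alpha$ and $K'=K'_\alpha=\Pi'^u\cap L'$ with $L'$ large. Put $\tG=\Pi/L$, $G=\Pi/KL$ and $N=KL/L$, and let $\varphi$ be the composite $\Pi'\to\Pi'/K'\isom\Pi/K\to G$. It is enough to find a lift $\psi:\Pi'\to\tG$ with $\psi(K')=N$. Indeed,
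$$\Pi'\longrightarrow\tG\times_G\Pi/K=\Pi/(K\cap L)$$
is then an epimorphism with kernel $K'\cap\Ker(\psi)$.

By projectivity, $\varphi$ lifts to $\psi_1:\Pi'\to\tG/N^\circ$. Consider the quotient $E=(\tG/N^\circ)\times_G\Pi/K$ of $\Pi$. The kernel $N/N^\circ$ of $E\to\Pi/K$ is finite. It lies in $E^\circ$, since it is the image of $K\subseteq\Pi^\circ$. The image of $\Pi'$ in $E$ maps onto $\Pi/K$. So it has finite index, contains $E^\circ$, and therefore equals $E$. This means $\psi_1(K')=N/N^\circ$.

Since $N^\circ$ is normal in $\tG^u$, its radical is unipotent, so $\tG\to\tG/N^\circ$ is flexible for $\Pi'$. For the large subgroup $L''=L'\cap\Ker(\psi_1)$ we obtain a lift $\psi$ of $\psi_1$ with $\psi(L'')=N^\circ$. The group $N^\circ/\psi(L''\cap\Pi'^u)$ is a connected quotient of a subgroup of $\Pi'^\tor$. Hence it is a torus, and it is trivial because $N^\circ$ is unipotently generated. As $L''\cap\Pi'^u\subseteq K'$, we get $\psi(K')=N$.

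The last assertion now follows from Lemma \ref{lem:toric}.
\end{proof}

We next construct two u-saturated groups. Let $\Omega$ be an algebraically closed field of transcendence degree $\lambda$ over $C$, and $I$ a set of cardinality $\kappa$. Consider the finite dimensional $C$-vector spaces $V$ with a family $(g_i)_{i\in I}$ in $\GL(V\otimes_C\Omega)$ such that $g_i=1$ for almost all $i$. Morphisms are the $C$-linear maps commuting with the $g_i$. This is a neutral Tannakian category on which the Frobenius twist is an equivalence.

\begin{defn}\label{def:free}
The perfect group $\Phi$ of this category is the {\markdef free proalgebraic group on $\kappa$ generators with values in $\Omega$}.
\end{defn}

This is the construction of \cite{Wi}, with $\Omega$ in place of the algebraic closure of the base field. There are tautological points $x_i\in\Phi(\Omega)$. For algebraic $G$, the map $\varphi\mapsto(\varphi(x_i))_i$ is a bijection from the homomorphisms $\Phi\to G$ to the families in $G(\Omega)$ with almost all members trivial.

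\begin{prop}\label{prop:free}
The group $\Phi$ is u-saturated, $\pi_0(\Phi)$ is the free profinite group of rank $\kappa$, and $m_\Phi(V)=\lambda$ for all $V$.
\end{prop}

\begin{proof}
The universal property gives the statement on $\pi_0(\Phi)$. It also gives projectivity, since epimorphisms are surjective on $\Omega$-points. As $|\Omega|=\lambda$, there are at most $\lambda$ coalgebraic subgroups, and hence $m_\Phi(V)\le\lambda$.

We show that every epimorphism $\tG\to G$ with connected kernel $N$ is flexible. Let $\varphi$ and $K$ be given. In each algebraic quotient of $\Phi$, only finitely many $x_i$ are non-trivial. So the images $\bar x_i$ in $\Phi/K$ are all defined over an algebraically closed subfield $\Omega_0\subseteq\Omega$ of transcendence degree less than $\lambda$. Lift each $\varphi(x_i)$ to $y_i\in\tG(\Omega_0)$, lifting $1$ to $1$. Fix an index $j$ and a point $\nu\in N(\Omega)$ which is generic over $\Omega_0$. Define $\psi$ by $\psi(x_j)=\nu y_j$, and $\psi(x_i)=y_i$ for $i\ne j$. The image $E$ of $\Phi$ in $\tG\times\Phi/K$ is defined over $C$ and contains $(\nu y_j,\bar x_j)$. By genericity it contains $(ny_j,\bar x_j)$ for all $n\in N(\Omega)$. Hence $N\times1\subseteq E$, that is, $\psi(K)=N$.

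Assume $m_\Phi(V)<\lambda$, where $V$ factors through a finite quotient $H$. Then $\Phi^\circ$ has fewer than $\lambda$ characters in the $V$-isotypic component. So there is a large $K\subseteq\Ker(\Phi\to H)$ such that all of them vanish on $K^\circ$. Let $T_0$ be a torus with $H$-action such that $X^*(T_0)\otimes\QQ=V$. Flexibility of $T_0\rtimes H\to H$ gives a lift $\psi$ with $\psi(K)=T_0$, and hence $\psi(K^\circ)=T_0$. Pulling back a non-trivial character of $T_0$ yields a contradiction.
\end{proof}

For the second construction let $O:=\bigcup_nC[[z^{1/p^n}]]$. A {\markdef unipotent arc} in an algebraic group $G$ is a point $u\in G(O)$ with $u(0)=1$ which lies in a unipotent subgroup of $G$. It then lies in the identity component of that subgroup.

\begin{defn}\label{def:product}
Let $Q$ be a perfect group. Consider the representations $V$ of $Q$ equipped with a family $(u_i)_{i<\lambda}$ of unipotent arcs in $\GL(V)$, almost all trivial. The perfect group of this neutral Tannakian category is denoted by $Q*\fU^{*\lambda}$.
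\end{defn}

A homomorphism from $Q*\fU^{*\lambda}$ to an algebraic group $G$ is thus a homomorphism $Q\to G$ together with a family of unipotent arcs in $G$, almost all trivial. In this sense it is the {\markdef free product} of $Q$ with $\lambda$ copies of the prounipotent group $\fU$ whose representations are the vector spaces with one unipotent arc.

Every unipotently generated algebraic group is generated by finitely many unipotent arcs. Indeed, it is generated by finitely many connected unipotent subgroups, and in a model of each of them we can take arcs whose tangent vectors span the Lie algebra.

\begin{prop}\label{prop:product}
If $\Pi$ is u-saturated, then $\Pi\isom\Pi^\tor*\fU^{*\lambda}$.
\end{prop}

\begin{proof}
Put $Q=\Pi^\tor$ and $\Pi'=Q*\fU^{*\lambda}$. If $G^u=1$, all unipotent arcs in $G$ are trivial. Therefore $\Pi'^\tor=Q$, and by Thm.~\ref{thm:unique} we have to show that $\Pi'$ is u-saturated. As $|O|=\lambda$, it has at most $\lambda$ coalgebraic subgroups.

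Let $\tG\to G$ be an epimorphism with kernel $N$. Homomorphisms $Q\to G$ lift by Lemma \ref{lem:toric}. A connected unipotent subgroup $U\subseteq G$ is the image of a connected unipotent subgroup $\tilde U\subseteq\tG$ \cite[11.14]{Bo}. Hensel's lemma, applied to a model of $\tilde U\to U$ with smooth kernel, shows that unipotent arcs lift. So $\Pi'$ is projective.

Now let $N$ be unipotently generated, and let $\varphi:\Pi'\to G$ and a large $K\subseteq\Ker(\varphi)$ be given. Fewer than $\lambda$ of the tautological arcs are non-trivial in $\Pi'/K$, so infinitely many lie in $K$. Take any lift of $\varphi$, and change it by sending finitely many of these to arcs which generate $N$. The new lift maps $K$ onto $N$.
\end{proof}

\section{Lifting ID-torsors}\label{sec:lifting}

In this section we prove that $\Pi(S)$ is projective. For $S=F$ this follows from the work of Ernst \cite{Er}. For $S=C[X]$ one has to avoid new singularities. We begin with a lemma which deals with non-linear actions on vector groups.

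\begin{lem}\label{lem:linear}
Let a smooth group $G$ act on $N=\Ga^d$ by group automorphisms. Then there is a linear representation $V$ of the perfection of $G$ and a smooth equivariant epimorphism $V\to N$.
\end{lem}

\begin{proof}
The homomorphisms $w:\Ga\to N$ are the finite sums $w(s)=\sum_{i\ge0}(b_is)^{p^i}$ with $b_i\in C^d$, where powers are taken entrywise. They form a vector space under $(cw)(s)=w(cs)$, with linear coordinates $b_i$. The group $G(C)$ acts linearly on it by composition. Write the action on $N$ as a finite sum $\gamma\cdot x=\sum_jA_j(\gamma)x^{p^j}$, with matrices $A_j$ over $C[G]$. Then $\gamma\cdot w$ has coordinates
$$b'_m=\sum_{i+j=m}A_j(\gamma)^{1/p^m}b_i.$$
So the translates of the linear maps $s\mapsto b_0s$ span a finite dimensional representation $V$ of the perfection of $G$. The homomorphism $V\to N$, $w\mapsto w(1)$, is equivariant. It is smooth and surjective, because it restricts to an isomorphism on the linear maps.
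\end{proof}

We will use that $H^i(S_n,\mathcal F)=0$ for $i\ge2$ and every \'etale torsion sheaf $\mathcal F$. This holds for affine curves over $C$ \cite[X 5.1, XIV 3.2]{SGA4}, and for their localisations by passage to the limit.

\begin{thm}\label{thm:projective}
The group $\Pi(S)$ is projective.
\end{thm}

\begin{proof}
Let $\tG\to G$ be an epimorphism of smooth groups with smooth kernel $N$, and let $P=(P_n)$ be an ID-torsor under $G$. We have to lift $P$.

\textbf{Step 1:} We reduce to three kinds of commutative kernels.\\
We may assume that no proper subgroup of $\tG$ maps onto $G$. The normaliser of a Borel subgroup of $N^\circ$ maps onto $G$, by conjugacy of Borel subgroups. So the Borel subgroup is normal and $N^\circ$ is solvable. In the same way, the Sylow subgroups of $N/N^\circ$ are normal. Hence $N$ is solvable. It then has a filtration by normal subgroups of $\tG$ whose quotients are finite abelian groups, tori or vector groups. Lifting step by step, we may assume that $N$ is of one of these kinds.

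\textbf{Step 2:} We translate the problem into cohomology.\\
Let $\cN_n$ be the twist of $N$ by $P_n$. It suffices to show for all $n$:
\begin{enumerate}
\item[(a)] $H^2(S_n,\cN_n)=0$,
\item[(b)] $H^1(S_{n+1},\cN_{n+1})\to H^1(S_n,\cN_n)$ is surjective.
\end{enumerate}
Indeed, by (a) the set $L_n$ of isomorphism classes of lifts of $P_n$ to $\tG$ is non-empty, and $H^1(S_n,\cN_n)$ acts transitively on it. By (b), the base change maps $L_{n+1}\to L_n$ are surjective. An element of $\varprojlim L_n$, together with a choice of isomorphisms, is a lift of $P$.

\textbf{Step 3:} We prove (a) and (b).\\
If $N$ is finite or a vector group, then $\cN_n$ is a torsion sheaf, which gives (a). For finite $N$, the map in (b) is bijective by topological invariance of the \'etale site. For a vector group, the ID-module attached to the representation of Lemma \ref{lem:linear} gives a vector bundle $\cV_n$ over $S_n$ with a smooth epimorphism $\cV_n\to\cN_n$. Its kernel is a torsion sheaf and $H^1(S_n,\cV_n)=0$. Hence $H^1(S_n,\cN_n)=0$.

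Let $N$ be a torus of dimension $d$. The finite \'etale cover $\Spec S'_n=P_n/G^\circ$, of degree $e$ say, splits $\cN_n$. By Tsen's theorem $H^2(S'_n,\mathbb G_m)=0$, so $H^2(S_n,\cN_n)$ is killed by $e$. On the other hand, multiplication by $e$ on the sheaf $\cN_n$ has torsion kernel and cokernel, so it is surjective on $H^2$. This proves (a), and does so for every torus split by $S'_n$. The kernel of the norm $\Res_{S'_n/S_n}\cN_n\to\cN_n$ is such a torus. Therefore the norm
$$\Pic(S'_n)^d=H^1(S'_n,\cN_n)\longrightarrow H^1(S_n,\cN_n)$$
is surjective. It commutes with base change. Under the Frobenius isomorphisms $S'_0\isom S'_n$, the map $\Pic(S'_{n+1})\to\Pic(S'_n)$ is multiplication by $p$ on $\Pic(S'_0)$. This group is divisible, being a quotient of the group of $C$-points of a product of Jacobians. This proves (b).
\end{proof}

\section{Independent solutions of embedding problems}\label{sec:independent}

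In the next two statements, $G$ is a smooth group acting on a smooth group $N$, which is either a linear representation of $G$ or a simply connected semisimple group. For a $G$-torsor $P$, a morphism $g:P\to N$ is {\markdef equivariant} if $g(y\gamma)=\gamma^{-1}\cdot g(y)$. Such morphisms are the sections of the twist of $N$ by $P$.

We will modify an ID-torsor by equivariant morphisms at a sparse sequence of levels $n_1<n_2<\cdots$. The use of long gaps goes back to Matzat and van der Put \cite{MP}. To obtain $\kappa^{\aleph_0}$ solutions we need $\kappa$ choices at each level, and gaps which work for all choices at once. Both come from the following algebraic family.

\begin{lem}\label{lem:family}
Let $P$ be a $G$-torsor over a smooth connected affine curve $Y$, and let $j\ge1$. There is a morphism $P\times\Aff^1\to N$, $(y,c)\mapsto g_c(y)$, with all $g_c$ equivariant, which has the following property. For $r\le j$ and distinct $c_1,\dots,c_r\in C$, the image of $(g_{c_1},\dots,g_{c_r}):P\to N^r$ contains $1$ and lies in no proper subgroup of $N^r$.
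\end{lem}

\begin{proof}
Let $\cN$ be the twist of $N$ by $P$.

\textbf{Step 1:} There is a vector bundle $\cW$ on $Y$ and a morphism of $Y$-schemes $\mu:\cW\to\cN$ with $\mu(0)=1$, whose differential $d\mu:\cW\to\Lie\cN$ along the zero section is generically surjective.\\
If $N$ is a representation, take $\cW=\cN$. Let $N$ be semisimple. The generic fibre of $\cN$ has a Borel subgroup, since $C(Y)$ is a $C_1$-field (Steinberg; \cite[8.6]{BSp}). It extends over $Y$, because the scheme of Borel subgroups is projective. As $Y$ is affine, there is an opposite Borel subgroup, and the two unipotent radicals $\cU^\pm$ are isomorphic as $Y$-schemes to vector bundles \cite[XXVI 2.3, 2.5, 4.3.2]{SGA3}. After a translation, their unit sections are the zero sections.

Fix $x\in Y(C)$. All points of the fibres $\cU^\pm_x$ extend to sections, and they generate $\cN_x$. Hence $\cN(Y)\to\cN_x(C)$ is surjective. The conjugates of $\Lie\cU^+_x$ span an ideal of $\Lie\cN_x$ which contains all root spaces. It therefore contains the differentials of the coroots, and it is all of $\Lie\cN_x$ since $N$ is simply connected. So there are $s_1,\dots,s_k\in\cN(Y)$ such that
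$$\mu:(\cU^+)^k\to\cN,\qquad(u_1,\dots,u_k)\mapsto\prod_is_iu_is_i^{-1}$$
has surjective differential over $x$.

\textbf{Step 2:} We construct the family.\\
Let $v_1,\dots,v_d$ be a basis of $\Lie N$. Choose distinct points $x_{ab}\in Y(C)$, for $1\le a\le d$ and $0\le b<j$, at which $d\mu$ is surjective. Choose points $y_{ab}\in P(C)$ above them. These identify the fibres of $\cN$ at the $x_{ab}$ with $N$. Fix a non-zero tangent vector at each $x_{ab}$. A section $w$ of $\cW$ which vanishes at $x_{ab}$ then has a derivative $w'(x_{ab})$ in the fibre of $\cW$. By the Chinese remainder theorem there are sections $w_0,\dots,w_{j-1}$ of $\cW$, vanishing at all $x_{ab}$, with
$$d\mu\bigl(w'_i(x_{ab})\bigr)=\delta_{ib}\,v_a.$$
Put $g_c:=\mu\bigl(\sum_ic^iw_i\bigr)$. The morphism $(g_{c_1},\dots,g_{c_r})$ maps $y_{ab}$ to $1$, and the image of its differential at $y_{ab}$ contains $(c_1^bv_a,\dots,c_r^bv_a)$. By Vandermonde's determinant these vectors span $\Lie N^r$. A smooth subgroup containing the image therefore equals the connected group $N^r$.
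\end{proof}

\begin{thm}\label{thm:independent}
Let $\varphi:\Pi(S)\to G$ be an epimorphism. There are lifts $\psi_\beta:\Pi(S)\to N\rtimes G$, indexed by $\beta\in C^\NN$, such that for any distinct $\beta_1,\dots,\beta_r$ the homomorphism
$$(\psi_{\beta_1},\dots,\psi_{\beta_r}):\Pi(S)\longrightarrow N^r\rtimes G$$
is an epimorphism.
\end{thm}

\begin{proof}
Let $P=(\Spec R_n)$ be the ID-torsor of $\varphi$. The induced ID-torsor under $N^r\rtimes G$ is $(P_n\times N^r)_n$, on which $\nu'\in N^r$ and $\gamma\in G$ act by $(y,\nu)\nu'=(y,\nu\nu')$ and $(y,\nu)\gamma=(y\gamma,\gamma^{-1}\cdot\nu)$. Its rings are
$$A_{r,n}:=R_n\otimes_CC[N^r]\ \subseteq\ A_r:=R\otimes_CC[N^r].$$
By Lemma \ref{lem:criterion}, $A_r$ is a domain and the constants of $(\Quot(A_r),\theta)$ are $C(N^r)$. The field $\Quot(A_r)$ is finitely generated over $C$. So there are finite dimensional $C$-subspaces $W_{r,1}\subseteq W_{r,2}\subseteq\cdots$ of $A_r$ such that each element of $\Quot(A_r)$ is a quotient of two elements of some $W_{r,j}$.

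\textbf{Step 1:} For every finite dimensional $C$-subspace $W\subseteq A_r$, the following holds for all large $n$:
\begin{equation}\label{eq:gap}
a,b\in W,\quad b\ne0,\quad\theta^{(i)}(a/b)=0\ \text{ for }0<i<p^n\quad\Longrightarrow\quad a/b\in C(N^r).
\end{equation}
The hypothesis says that $\theta(a)b-a\theta(b)\equiv0\bmod T^{p^n}$. This is a linear condition on $a\otimes b\in W\otimes_CW$. For growing $n$ these conditions define a descending chain of subspaces, which becomes stationary. From then on the hypothesis implies that $a/b$ is constant.

\textbf{Step 2:} We choose the levels $n_j$.\\
Put $n_1=0$, and assume that $n_j$ is defined. The torsor $P_{n_j}$ comes from a torsor $P^{[j]}$ over an affine curve whose coordinate ring has $S_{n_j}$ as a localisation. In particular $C[P^{[j]}]\subseteq R_{n_j}$. Let $(g_{j,c})_{c\in C}$ be the family of Lemma \ref{lem:family} for $P^{[j]}$ and $j$. For $\vect c=(c_1,\dots,c_r)\in C^r$ put $g_{j,\vect c}=(g_{j,c_1},\dots,g_{j,c_r})$, and define an $R$-automorphism of $A_r$ by
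$$(\sigma_{j,\vect c}f)(y,\nu):=f\bigl(y,g_{j,\vect c}(y)\nu\bigr).$$
It commutes with the action of $N^r\rtimes G$, and it preserves $A_{r,n}$ for $n\le n_j$. Its inverse depends polynomially on $\vect c$. Therefore the spaces
$$(\sigma_{1,\vect c_1}\cdots\sigma_{j,\vect c_j})^{-1}(W_{r,j}),\qquad\vect c_1,\dots,\vect c_j\in C^r,$$
together span a finite dimensional space. We choose $n_{j+1}>n_j$ such that \eqref{eq:gap} holds for this space with $n=n_{j+1}$, for every $r\le j$.

\textbf{Step 3:} We construct the lifts.\\
Given a sequence $(\vect c_j)_{j\ge1}$ in $C^r$, put $\tau_j:=\sigma_{1,\vect c_1}\cdots\sigma_{j,\vect c_j}$ and
$$B_n:=\tau_j(A_{r,n})\qquad\text{for any $j$ with }n\le n_{j+1}.$$
This is independent of $j$, since $\sigma_{j+1,\vect c_{j+1}}$ preserves $A_{r,n}$ for $n\le n_{j+1}$. The rings $B_n\subseteq B_0=A_r$ define an ID-torsor under $N^r\rtimes G$ which lifts $P$. Its iterative derivation $\tilde\theta$ satisfies
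\begin{equation}\label{eq:conj}
\tilde\theta^{(i)}=\tau_j\circ\theta^{(i)}\circ\tau_j^{-1}\qquad\text{for }i<p^{n_{j+1}}.
\end{equation}
This torsor is the fibre product over $P$ of the $r$ torsors under $N\rtimes G$ given by the coordinates of the sequence.

Fix injections $\iota_j:C^j\to C$. To $\beta\in C^\NN$ we attach the sequence in $C$ whose $j$-th term is $\iota_j$ applied to the first $j$ entries of $\beta$. Let $\psi_\beta$ be a lift of $\varphi$ belonging to the resulting ID-torsor.

\textbf{Step 4:} The lifts are independent.\\
For distinct $\beta_1,\dots,\beta_r$, the torsor of $(\psi_{\beta_1},\dots,\psi_{\beta_r})$ is given by a sequence $(\vect c_j)$ in $C^r$ in which $\vect c_j$ has distinct coordinates for all large $j$. By Lemma \ref{lem:criterion} we have to show that every $\tilde\theta$-constant $f\in\Quot(A_r)$ lies in $C$.

For large $j$, the element $f$ is a quotient of two elements of $W_{r,j}$. By \eqref{eq:conj} and the choice of $n_{j+1}$, we then have $f_j:=\tau_j^{-1}(f)\in C(N^r)$. Take $j\ge r$ so large that this holds for $j-1$ and $j$, and that $\vect c_j$ has distinct coordinates. The relation $f_{j-1}=\sigma_{j,\vect c_j}(f_j)$ reads
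$$f_{j-1}(\nu)=f_j\bigl(g_{j,\vect c_j}(y)\nu\bigr).$$
After clearing denominators this is an identity in $C[P^{[j]}\times N^r]$, so it holds in $C(N^r)$ for each $y\in P^{[j]}(C)$. A point $y$ with $g_{j,\vect c_j}(y)=1$ gives $f_{j-1}=f_j$. So the stabiliser of $f_j$ under left translation contains the image of $g_{j,\vect c_j}$. By Lemma \ref{lem:family} it is all of $N^r$. Hence $f_j\in C$, and $f=\tau_j(f_j)\in C$.
\end{proof}

\begin{cor}\label{cor:saturated}
The group $\Pi(S)$ is u-saturated.
\end{cor}

\begin{proof}
By Thm.~\ref{thm:projective}, only flexibility remains to be shown. A composite $\tG\to G_1\to G$ of flexible epimorphisms is flexible: first find $\psi_1:\Pi(S)\to G_1$ for $K$, then lift $\psi_1$ using $K\cap\Ker(\psi_1)$. Filtering the kernel $N$ through its unipotent radical, we may therefore assume that $N$ is a vector group or semisimple.

Let $\varphi$ and $K$ be given. Choose a lift $\psi_0:\Pi(S)\to\tG$ of $\varphi$, let $G_0$ be its image, and put $K_0=K\cap\Ker(\psi_0)$. There is a $G_0$-equivariant epimorphism $q:N'\to N$, where $N'$ is a representation (Lemma \ref{lem:linear}) or the simply connected cover. Apply Thm.~\ref{thm:independent} to $\psi_0$, using a model of $G_0$ which acts on $N'$. We obtain $\lambda$ lifts $\psi_\beta:\Pi(S)\to N'\rtimes G_0$ which together map $\Ker(\psi_0)$ onto $\prod_\beta N'$.

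Assume that all the normal subgroups $\psi_\beta(K_0)\subseteq N'$ are proper. Then $\Ker(\psi_0)/K_0$ maps onto a product of $\lambda$ non-trivial groups, so its coordinate ring has dimension at least $\lambda$. But this ring is a quotient of $C[\Pi(S)/K_0]$, and $K_0$ is large. Hence $\psi_\beta(K_0)=N'$ for some $\beta$. The composite of this $\psi_\beta$ with $N'\rtimes G_0\to\tG$, $(\nu,\gamma)\mapsto q(\nu)\gamma$, lifts $\varphi$ and maps $K$ onto $N$.
\end{proof}

\section{The absolute ID-Galois group}\label{sec:structure}

It remains to compute the multiplicities $m_{\Pi(S)}(V)$. Throughout the section, $S'/S$ is a connected finite \'etale Galois extension with group $H$, and $Y=\Spec S'$. Let $\bar Y$ be the smooth projective curve with function field $\Quot(S')$, let $J$ be its Jacobian, and put $T_pJ=\varprojlim J(C)[p^n]$. Further, let $\Delta$ be the group of divisors of degree zero supported on $\bar Y\setminus Y$, and $\hat\Delta$ its $p$-adic completion. The description of ID-modules of rank one used below is essentially known (cf.~\cite[Sect.~7]{MP}, \cite{dS}). We include it to keep track of the action of $H$.

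\begin{prop}\label{prop:rank-one}
There is an isomorphism of $\QQ[H]$-modules
$$\Xi(\Pi(S))^{\pi_1(S')}\isom\bigl(J(C)\oplus T_pJ\oplus\hat\Delta/\Delta\bigr)\otimes\QQ.$$
\end{prop}

\begin{proof}
By Lemma \ref{lem:toric}, the left hand side is $X^*(\Pi(S'))\otimes\QQ$. Now $X^*(\Pi(S'))$ is the group of ID-modules of rank one over $S'$. Such a module is a sequence of line bundles $L_n$ on $Y$ with isomorphisms $L_{n+1}^{\otimes p}\isom L_n$. Extend each $L_n$ to a line bundle of degree zero on $\bar Y$, with class $a_n\in J(C)$. The isomorphisms then have divisors $d_n\in\Delta$ with $a_n-pa_{n+1}=[d_n]$. These determine the isomorphisms up to scalars, and the scalars do not affect the isomorphism class. Other extensions replace $(a_n,d_n)$ by $(a_n+[e_n],\,d_n+e_n-pe_{n+1})$ with $e_n\in\Delta$.

The endomorphism $(e_n)\mapsto(e_n-pe_{n+1})$ of $\Delta^\NN$ is injective, and $(d_n)\mapsto\sum p^nd_n$ identifies its cokernel with $\hat\Delta/\Delta$. As $J(C)$ is divisible, we obtain $H$-equivariant exact sequences
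\begin{gather*}
0\to\varprojlim(J(C),p)\to X^*(\Pi(S'))\to\hat\Delta/\Delta\to0,\\
0\to T_pJ\to\varprojlim(J(C),p)\to J(C)\to0.
\end{gather*}
They split after tensoring with $\QQ$.
\end{proof}

\subsection{Function fields}

\begin{thm}\label{thm:free}
Let $F$ be a function field in one variable over an algebraically closed field $C$ of characteristic $p>0$, and let $\Omega$ be algebraically closed of transcendence degree $|C|^{\aleph_0}$ over $C$. Then $\Pi(F)$ is the free proalgebraic group on $|C|$ generators with values in $\Omega$.
\end{thm}

\begin{proof}
The group $\pi_0(\Pi(F))$ is the absolute Galois group of $F$, which is free profinite of rank $\kappa$ by \cite{Ha95,Pop}. In view of Thm.~\ref{thm:unique}, Prop.~\ref{prop:free} and Cor.~\ref{cor:saturated}, it suffices to show $m_{\Pi(F)}(V)=\lambda$ for all $V$. The multiplicities are at most $\lambda$, as there are at most $\lambda$ coalgebraic subgroups.

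Take $S=F$, and choose $S'$ such that $V$ factors through $H$. Then $\Delta$ consists of all divisors of degree zero on $\bar Y$. Restrict divisors to a union of $\kappa$ free $H$-orbits which is not all of $\bar Y(C)$. This gives an equivariant surjection $\Delta\to\ZZ[H]\otimes A$, where $A$ is free abelian of rank $\kappa$. Hence $\hat\Delta/\Delta$ maps onto $\ZZ[H]\otimes\hat A/A$. The group $\hat A/A$ has rank $\lambda$. For $\lambda>\kappa$ this follows from $|\hat A|=\lambda$, as $\hat A$ is torsion free. For $\lambda=\kappa$ it follows from $A\otimes\ZZ_p/\ZZ\subseteq\hat A/A$. Now apply Prop.~\ref{prop:rank-one}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] The cardinals in the theorem are forced. Assume that $\Pi(F)$ is free on a set $I$ with values in an algebraically closed field $\Omega'\supseteq C$. The group of components gives $|I|=\kappa$. The character group $\bigoplus_I\Omega'^\times$ gives $|\Omega'|=\lambda$. Moreover $\Omega'\ne C$, since $\Ga$ is a quotient.
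\item[(ii)] Some authors, e.g.~\cite{vdP}, only admit ID-modules over $F$ with finitely many singularities. The corresponding group is $\varprojlim_X\Pi(X)$, where the transition maps are epimorphisms by Lemma \ref{lem:criterion}. Thms.~\ref{thm:projective} and \ref{thm:independent} pass to this limit, so it is u-saturated as well. In the proof above, $\hat\Delta$ is replaced by $\Delta\otimes\ZZ_p$, and all multiplicities become $\kappa\cdot2^{\aleph_0}$. So this group is also isomorphic to $\Phi$ whenever $\kappa^{\aleph_0}=\kappa\cdot2^{\aleph_0}$, for instance if $|C|\le2^{\aleph_0}$. In all cases it is described by Prop.~\ref{prop:product}.
\end{enumerate}
\end{rem}

\subsection{Affine curves}

Now let $S=C[X]$. Let $V$ be an irreducible $\QQ$-representation of $\pi_1(X)$ which factors through $H$, and fix a prime $\ell\ne p$. We regard the \'etale cohomology groups below as $\QQ[H]$-modules and put
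\begin{align*}
a(V)&:=\begin{cases}\kappa&\text{if $C\ne\Fpb$ and $V$ occurs in }H^1(\bar Y,\QQ_\ell),\\0&\text{otherwise,}\end{cases}\\
b(V)&:=\begin{cases}2^{\aleph_0}&\text{if $V$ occurs in }H^1_c(Y,\QQ_p),\\0&\text{otherwise.}\end{cases}
\end{align*}
These cardinals do not depend on the choice of $Y$.

\begin{thm}\label{thm:curve}
Let $X$ be a smooth connected affine curve over $C$. Then
$$\Pi(X)\isom\bigl(\Diag(\Xi)\rtimes\pi_1(X)\bigr)*\fU^{*\lambda},\qquad\Xi=\bigoplus_VV^{\oplus(a(V)+b(V))},$$
where $V$ runs through the irreducible $\QQ$-representations of $\pi_1(X)$ with open kernel.
\end{thm}

\begin{proof}
By Cor.~\ref{cor:saturated}, Prop.~\ref{prop:product} and Lemma \ref{lem:toric}, we only have to show $m_{\Pi(X)}(V)=a(V)+b(V)$. We use Prop.~\ref{prop:rank-one} and the fact that $V$ is self-dual.

The $V$-isotypic part of $J(C)\otimes\QQ$ is $J_V(C)\otimes\QQ$ for an abelian subvariety $J_V\subseteq J$, and $J_V\ne0$ if and only if $V$ occurs in $H^1(\bar Y,\QQ_\ell)$. The $C$-points of a non-zero abelian variety form a torsion group if $C=\Fpb$, and a group of rank $\kappa$ otherwise \cite[Thm.~10.1]{FJ}. This contributes $a(V)$.

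The group $\Delta$ is finitely generated, and the $\QQ_p[H]$-module $(T_pJ\oplus\hat\Delta)\otimes\QQ$ is dual to $H^1_c(Y,\QQ_p)$. Its $V$-isotypic part is a finite dimensional $\QQ_p$-vector space, so it has $\QQ$-dimension $b(V)$. Dividing by $\Delta\otimes\QQ$ does not change this dimension.
\end{proof}

\begin{cor}\label{cor:pi1}
For smooth connected affine curves $X$ and $X'$ over $C$, one has $\Pi(X)\isom\Pi(X')$ if and only if $\pi_1(X)\isom\pi_1(X')$.
\end{cor}

\begin{proof}
One direction follows by taking components. For the other we use Tamagawa's theorem \cite[\S\S1--2]{Ta} that an isomorphism between the fundamental groups of affine curves in characteristic $p$ preserves the number of points at infinity and the set of inertia subgroups. So for each $Y$, the group $\pi_1(X)$ determines $\pi_1(\bar Y)$ with its outer $H$-action. Hence it determines the $H$-modules $H^1(\bar Y,\QQ_\ell)$ and $H^1(\bar Y,\QQ_p)$. It also determines the number of orbits of each subgroup of $H$ on $\bar Y\setminus Y$, and hence the rational representation $\Delta\otimes\QQ$. Therefore it determines $a(V)$ and $b(V)$.
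\end{proof}

We say that a smooth group is {\markdef realisable} over $X$ if it is the Galois group of an ID-module over $C[X]$, that is, a quotient of $\Pi(X)$.

\begin{cor}\label{cor:inverse}
A smooth group $G$ is realisable over $X$ if and only if there is an epimorphism $\rho:\pi_1(X)\to G/G^\circ$ such that $a(\rho^*V)+b(\rho^*V)\ne0$ for all irreducible constituents $V$ of $\Xi(G)=X^*(G^\circ)\otimes\QQ$.
\end{cor}

\begin{proof}
The condition is necessary, because an epimorphism $\Pi(X)\to G$ embeds $\Xi(G)$ into $\Xi$. Conversely, choose a maximal torus of $G$ and a finite subgroup $\tilde H$ which normalises it and meets all components. By Maschke's theorem the torus contains an $\tilde H$-stable subtorus $T_1$ which maps isogenously onto $G^\circ/G^u$. Lift $\rho$ to $\tilde H$ by Lemma \ref{lem:toric}. The non-zero multiplicities in $\Xi$ are infinite, so $X^*(T_1)$ embeds equivariantly into $\Xi$. We obtain a homomorphism $\Diag(\Xi)\rtimes\pi_1(X)\to G$ whose image maps onto $G/G^u$. Together with unipotent arcs generating $G^u$, it defines an epimorphism $\Pi(X)\to G$.
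\end{proof}

\section{The inverse problem over $\Fpb$}\label{sec:abhyankar}

Throughout the section, $C=\Fpb$, so that $a(V)=0$ for all $V$. The criterion of Cor.~\ref{cor:inverse} refers to infinitely many wildly ramified covers. We now reduce it to finitely many covers of degree prime to $p$.

By the {\markdef factors modulo $p$} of a $\QQ$-representation $V$ of a finite group we mean the composition factors of $\Lambda/p\Lambda$, where $\Lambda\subseteq V$ is a stable lattice. A normal subgroup acts trivially on all of them if and only if it acts on $V$ through a $p$-group.

\begin{lem}\label{lem:modp}
One has $b(V)\ne0$ if and only if $H^1_c(X,M)\ne0$ for some factor $M$ of $V$ modulo $p$.
\end{lem}

\begin{proof}
Let $M$ be a finite $\pi_1(X)$-module of $p$-power order. Then $H^0_c(X,M)=0$, as $X$ is not proper. Also $H^i_c(X,M)=0$ for $i\ge2$, as a projective curve over $C$ has $p$-cohomological dimension at most one \cite[X 5.2]{SGA4}. So $H^1_c(X,-)$ is exact on such modules. Hence $H^1_c(X,\Lambda\otimes\ZZ_p)$ is a free $\ZZ_p$-module, and its rank is the sum of $\dim_{\FF_p}H^1_c(X,M)$ over the factors $M$. After inverting $p$ it becomes $(H^1_c(Y,\QQ_p)\otimes_\QQ V)^H$.
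\end{proof}

For a finite group $H$, let $p(H)$ be the subgroup generated by the Sylow $p$-subgroups. Raynaud \cite{Ra} proved that every finite group $N$ with $N=p(N)$ is a quotient of $\pi_1(\Aff^1)$. Without the condition on cohomology, the next proposition is Pop's theorem \cite{Pop}. Its proof follows the patching method of \cite{Ra,Ha94,Pop}. The additional point is to patch in two conjugate copies of $p(H)$ inside a larger group.

\begin{prop}\label{prop:patching}
Let $H$ be a finite group and $N=p(H)$. Every epimorphism $\bar\rho:\pi_1(X)\to H/N$ lifts to an epimorphism $\rho:\pi_1(X)\to H$ such that $H^1_c(X,\rho^*M)\ne0$ for all simple $\FF_p[H]$-modules $M$ on which $N$ acts non-trivially.
\end{prop}

\begin{proof}
\textbf{Step 1:} We enlarge the group.\\
Let $P$ be a Sylow $p$-subgroup of $H$. By the Frattini argument and the Schur--Zassenhaus theorem, the normaliser of $P$ contains a subgroup of order prime to $p$ which maps onto $H/N$. As $\pi_1(X)$ is projective, $\bar\rho$ lifts to this subgroup. Let $H_0$ be the image of a lift, and $X'\to X$ the corresponding connected $H_0$-torsor.

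Let $A$ be the direct sum of the modules $M$ in the statement, one from each isomorphism class. Since $P$ is a $p$-group, there is $v\in A^P$ all of whose components are non-zero. In $E:=A\rtimes H$, the subgroups $N_1:=N$ and $N_2:=vNv^{-1}$ both have $P$ as a Sylow $p$-subgroup. The group generated by $H_0$, $N_1$ and $N_2$ contains $H$ and all $v-nv$ with $n\in N$. As $M^N=0$, these elements generate a submodule of $A$ which projects onto every $M$, and which therefore is $A$. So $H_0$, $N_1$ and $N_2$ generate $E$.

\textbf{Step 2:} We choose the local pieces.\\
By Raynaud's theorem there is a connected $N_i$-torsor $W_i$ over $\Spec C[u]$, for $i=1,2$. After pulling back by $u\mapsto u^m$ for a suitable $m$ prime to $p$, it is still connected and its inertia groups at infinity are $p$-groups (Abhyankar's lemma). So over $C((1/u))$ it is induced from a $P$-torsor. The latter extends to a $P$-torsor $W'_i$ over $\Spec C[u]$ by the Katz--Gabber theorem \cite[1.4]{Ka}.

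We now use rigid geometry over the completed algebraic closure $\KK$ of $C((s))$. Fix $r>1$ in the value group. The elements of $C((1/u))$ converge on the circle $|u|=r$, so over this circle $W_i$ is induced from $W'_i$. Over the disc $|u|\le r$ the torsor $W_i$ is connected, since over $|u|\le1$ it has connected reduction.

Choose points $x_1\ne x_2$ in $X(C)$ with local parameters $z_1,z_2$. Let $D_i\subseteq X_\KK^{\rm an}$ be the disc $|z_i|\le|s|$ in the residue class of $x_i$, and identify it with $|u|\le r$ by scaling. Put $D=D_1\sqcup D_2$, and fix a trivialisation of $X'$ over $D$.

\textbf{Step 3:} There is a $PH_0$-torsor $Z_0$ over $X_\KK$ with $Z_0/P=X'_\KK$ whose restriction to $D_i$ is induced from $W'_i$.\\
Let $\cP$ be the twist of $P$ by $X'_\KK$. We show that $H^1(X_\KK,\cP)\to H^1(D,P)$ is surjective, for every $p$-group $P$ with $H_0$-action, by induction on $|P|$. Let $P_0$ be the $p$-torsion subgroup of the centre, and $\cP_0$ its twist. Given a $P$-torsor over $D$, its quotient by $P_0$ extends to $X_\KK$ by induction. The extension lifts to $\cP$, since $H^2(X_\KK,\cP_0)=0$. Over $D$, the lift differs from the given torsor by a class in $H^1(D,P_0)$. So we may assume $P=P_0$.

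By Artin--Schreier theory, the two cohomology groups are then quotients of $H^0(X_\KK,\cP\otimes\cO)$ and of $P\otimes\cO(D)$, and elements of norm less than one give the trivial class. It therefore suffices that $\KK[X]$ is dense in $\cO(D)$. This holds because a function in $C[X]$ can be prescribed to any order at $x_1$ and $x_2$, and a power series over $C$ divisible by $z_i^n$ has norm at most $|s|^n$ on $D_i$.

\textbf{Step 4:} We glue.\\
Let $X^-\subseteq X_\KK^{\rm an}$ be the complement of the two open discs $|z_i|<|s|$. Consider the $E$-torsors induced from $Z_0$ over $X^-$ and from $W_i$ over $D_i$. On the circle $X^-\cap D_i$ both are induced from $W'_i$, so they glue. Near the points at infinity the result extends to a finite cover, because $Z_0$ does. By rigid GAGA we obtain an algebraic $E$-torsor $Z$ over $X_\KK$. Its inertia groups at infinity are conjugate to subgroups of $PH_0\subseteq H$. As $N_1$ and $N_2$ map trivially to $E/AN=H/N$, the quotient $Z/AN$ is the torsor given by $\bar\rho$.

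We claim that $Z$ is connected. The torsor $X'$ is connected over $X^-$, since $X^-$ is connected and contains the affinoid with reduction $X\setminus\{x_1,x_2\}$. Let $Z_1$ be a component of $Z_0$ over $X^-$. It maps onto $X'|_{X^-}$. So its stabiliser in $PH_0$ maps onto $H_0$, and $Z_1$ meets $W'_i$ over each circle. The component of $Z$ containing $Z_1$ therefore contains both $W_i|_{D_i}$. Its stabiliser contains $N_1$ and $N_2$, hence $P$, hence $H_0$. So it is $E$, which proves the claim.

\textbf{Step 5:} We specialise.\\
The torsor $Z$ gives an epimorphism $\pi_1(X_\KK)\to A\rtimes H$. Its component in $M$ is a cocycle which is not a coboundary, but which becomes one on every inertia group $I_x$ at infinity. The exact sequence
$$H^1_c(X_\KK,M)\to H^1(X_\KK,M)\to\bigoplus_xH^1(I_x,M)$$
shows $H^1_c(X_\KK,M)\ne0$. The $H$-torsor $Z/A$, together with the identification of its quotient by $N$, spreads out over $X\times B$ for an integral $C$-variety $B$ with $C(B)\subseteq\KK$. Let $f:X\times B\to B$ be the projection. The sheaves $R^1f_!M$ are constructible and commute with base change \cite[XVII]{SGA4}. After shrinking $B$ they are locally constant, and the torsor has geometrically connected fibres over $B$. Any point of $B(C)$ now gives the required $\rho$.
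\end{proof}

\begin{thm}\label{thm:abhyankar}
Let $X$ be a smooth connected affine curve over $\Fpb$, let $G$ be a smooth group, and put $H=G/G^\circ$. Then $G$ is realisable over $X$ if and only if there is an epimorphism $\bar\rho:\pi_1(X)\to H/p(H)$ with the following property:
\begin{quote}
Every irreducible constituent of $X^*(G^\circ)\otimes\QQ$ on which $p(H)$ acts through a $p$-group has a factor $M$ modulo $p$ with $H^1_c(X,\bar\rho^*M)\ne0$.
\end{quote}
\end{thm}

\begin{proof}
The factors in question are $H/p(H)$-modules, so the condition makes sense. It is necessary by Cor.~\ref{cor:inverse} and Lemma \ref{lem:modp}. Conversely, lift $\bar\rho$ to $\rho$ as in Prop.~\ref{prop:patching}, and let $V$ be an irreducible constituent. If $p(H)$ acts on $V$ through a $p$-group, then $b(\rho^*V)\ne0$ by the hypothesis and Lemma \ref{lem:modp}. Otherwise $p(H)$ acts non-trivially on some factor of $V$ modulo $p$, and $b(\rho^*V)\ne0$ by the choice of $\rho$. So $G$ is realisable by Cor.~\ref{cor:inverse}.
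\end{proof}

The prime-to-$p$ quotient of $\pi_1(X)$ is finitely generated, so there are only finitely many $\bar\rho$ to test. The dimensions of the groups $H^1_c(X,\bar\rho^*M)$ are generalised Hasse--Witt invariants of the corresponding covers. In the two simplest cases the criterion is purely group theoretic.

\begin{cor}\label{cor:line}
Let $G$ be a smooth group over $\Fpb$ and $H=G/G^\circ$.
\begin{enumerate}
\item[(a)] $G$ is realisable over $\Aff^1$ if and only if $H=p(H)$ and $H$ acts on no irreducible constituent of $X^*(G^\circ)\otimes\QQ$ through a $p$-group.
\item[(b)] $G$ is realisable over $\Aff^1\setminus\{0\}$ if and only if $H/p(H)$ is cyclic and every irreducible constituent of $X^*(G^\circ)\otimes\QQ$ on which $p(H)$ acts through a $p$-group has a trivial factor modulo $p$.
\end{enumerate}
\end{cor}

\begin{proof}
The line has no non-trivial connected Galois cover of degree prime to $p$, and $H^1_c(\Aff^1,\FF_p)=0$. For $\Aff^1\setminus\{0\}$ these covers are the Kummer covers $Y$, and $H^1_c(Y,\FF_p)=\FF_p$ with trivial action.
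\end{proof}

\begin{exmp}
Part (a) excludes every extension of a finite $p$-group by a non-trivial torus. This contains the counterexamples of \cite[Thm.~9.1]{Ro} and \cite[Sect.~2.3]{vdP}.

Part (b) shows that the differential Abhyankar conjecture over $\Fpb$ also fails with two singular points. Let $\ell\ne p$ be a prime, let $T_0$ be the torus with character group $\ZZ[\zeta_{p\ell}]$, and let $G=T_0\rtimes\ZZ/p\ell$, where a generator acts by multiplication with $\zeta_{p\ell}$. Multiplication with $\zeta_p-1$ is an isogeny of $T_0$, so $T_0\subseteq p(G)$. Hence $G/p(G)=\ZZ/\ell$, which is realisable over $\Aff^1\setminus\{0\}$. But the subgroup $\ZZ/\ell$ has no non-zero fixed vector in $\ZZ[\zeta_{p\ell}]/(p)$, so $G$ is not realisable.
\end{exmp}

\end{document}
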